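\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hm}{\dot H^{-\beta}}
\newcommand{\Hp}{\dot H^{\beta}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
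\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exact Minimax Risk by Statistical Multiresolution]{Statistical Multiresolution for Inverse Problems: The Exact Minimax Risk over Total Variation and Sobolev Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a function of bounded variation, or of a function in a ball of the Sobolev space $W^{k,p}$, from indirect data in white noise. We prove that the normalised minimax $L^q$-risk has a limit in every dimension and for every finite $q$. Throughout the sparse zone, including its boundary, we identify the limit: it is given by the best constant in a Gagliardo--Nirenberg inequality, and a multiresolution estimator attains it. This zone contains the quadratic risk of total variation imaging in denoising, deconvolution and tomography, where the risk was known up to logarithmic factors. For denoising the constant is the isoperimetric constant. The main tool is a multiresolution interpolation inequality with sharp constant.
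\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega=(0,1)^d$ and let $K$ be a bounded linear operator from $L^2(\Omega)$ into a separable Hilbert space $V$. We want to solve the equation $Ku=g$ when the right-hand side is only available through the observation
\begin{equation}\label{model}
Y=Ku^\dagger+\sigma\eps .
\end{equation}
Here $\eps$ is Gaussian white noise on $V$, and we let the known noise level $\sigma$ tend to zero. Prior knowledge on $u^\dagger$ is expressed by a convex functional $J$. In imaging the usual choice is the total variation.

Frick, Marnitz and Munk \cite{FMM} proposed to estimate $u^\dagger$ by a \emph{statistical multiresolution estimator} (SMRE), that is, by a solution of
\begin{equation}\label{smre}
\min_u J(u)\quad\text{subject to}\quad T\bigl(\sigma^{-1}(Y-Ku)\bigr)\le z(\alpha).
\end{equation}
The statistic $T$ is a maximum of local tests on the residual, and $z(\alpha)$ is the $(1-\alpha)$-quantile of $T(\eps)$. They proved convergence rates in the Bregman divergence under a source condition. They left aside optimal rates over scales of smoothness classes, and they asked which rates are optimal when the tests are not orthogonal. Behind both questions is a basic one. How accurately can a function with $J(u^\dagger)\le L$ be recovered, and how much of this accuracy can multiresolution tests deliver?

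The polynomial order of the answer is known. For Sobolev balls and direct data it goes back to Nemirovski \cite{Nem}, who already used an estimator with multiscale constraints; see \cite{GLM,JN,DNPPS} for later developments and \cite{Don95} for inverse problems. The $L^q$-risk has a \emph{dense zone} for small $q$ and a \emph{sparse zone} for large $q$. For bounded functions of bounded variation, del \'Alamo, Li and Munk \cite{ALM} and del \'Alamo and Munk \cite{AM} showed that estimators of type \eqref{smre} are minimax up to logarithmic factors. Related results on grids are in \cite{HR,SWT}.

Exact asymptotics of the minimax risk are much rarer. The classical cases are ellipsoids with quadratic loss (Pinsker \cite{Pin}; see \cite{CT} for inverse problems), and H\"older or $L^2$-Sobolev balls with sup-norm loss \cite{Kor,Don94,Tsy}. There are also exact results for $\ell^p$-balls and for Besov bodies \cite{DJ94,DJ98,DJKP}. These classes are defined through coefficients in a basis. The total variation and the norm of $W^{k,p}$, $p\neq2$, can only be compared with such sequence norms, and the comparison loses the constant.

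In this paper we obtain exact asymptotics for the total variation and for all Sobolev seminorms of integer order with $1<p<\infty$. The result holds in every dimension, for every $1\le q<\infty$, and for all operators that act on high frequencies like $(-\Delta)^{-\beta/2}$. In the sparse zone and on its boundary we identify the constant and construct an estimator that attains it. In the dense zone we prove that the constant exists and depends on $K$ only through $\beta$, but we do not evaluate it. We also show that in the sparse zone the convex programme \eqref{smre} is within an explicit factor of the optimum. To our knowledge no exact constant was previously available for a total variation class under an integral loss.

\begin{example}\label{intro:ex}
Let $d=2$ and let $K$ be the identity. Consider images supported in $\overline\Omega$ with values in $[0,1]$ and total variation at most $L$. Then
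\begin{equation}\label{plane}
\inf_{\hat u}\sup_{u^\dagger}\E\|\hat u-u^\dagger\|_2^2=(1+o(1))\,L\sigma\sqrt{\frac{\log(1/\sigma)}{2\pi}} .
\end{equation}
Nearly least favourable images consist of many small discs at random positions, each just too weak to be located. A disc of $L^2$-norm $\lambda$ has total variation $2\sqrt\pi\lambda$, and the critical norm is $\lambda=\sigma\sqrt{2\log(1/\sigma)}$. This suggests the value $L\lambda/(2\sqrt\pi)$ in \eqref{plane}. The difficulty is to show that no image is worse, although edges and spots may be nested over an unbounded number of scales.
\end{example}

The upper bound rests on a deterministic fact. In a Gagliardo--Nirenberg inequality the global norm of $Ku$ can be replaced by a maximum of local tests, at an arbitrarily small cost in the best constant. With unspecified constants, inequalities of this kind appear in \cite{Nem,CDDD,GLM,ALM}. To keep the constant we group the large wavelet coefficients into clusters, as in the profile decompositions of G\'erard \cite{Ger} and Jaffard \cite{Jaf}. We then distribute $J(u)$ exactly over positions and scales by a variant of the Hardy--Stein identity \cite[Ch.~IV]{Ste}. This lets us charge different clusters to disjoint parts of $J(u)$. The link between exact constants and optimal recovery is due to Korostelev \cite{Kor} and Donoho \cite{Don94}, and it was used for multiscale tests in \cite{DS}.

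Section \ref{defs} fixes the assumptions. Section \ref{gen} introduces the estimators and states the results, and Section \ref{ex} works out examples. All proofs of the general results are in Appendix \ref{app}.

\section{Basic Definitions}\label{defs}

Functions on $\Omega$ are extended by zero, and $\norm\cdot_q$ is the norm of $L^q(\R^d)$. With the unitary Fourier transform we put $\norm f_{\dot H^\gamma}=\||\xi|^\gamma\hat f\|_2$ and $\norm f_{H^\gamma}=\|(1+|\xi|^2)^{\gamma/2}\hat f\|_2$. For $\beta\ge0$ the space $\Hm$ consists of the distributions with $\hat f\in|\xi|^\beta L^2$. We write $\cH$ for the closure of $L^2(\Omega)$ in $H^{-\beta}(\R^d)$. The following assumption holds throughout.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item For some $\beta\ge0$, the operator $K$ extends to a bounded injective operator $\cH\to V$, and $K^*K-I$ is compact on $\cH$. The adjoint is taken with respect to the inner product of $\cH$.
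\item Either $J(f)=\int_{\R^d}|D^kf|^p$ with an integer $k\ge1$ and $1<p<\infty$, or $k=p=1$ and $J(f)=|Df|(\R^d)$ is the total variation. We set $J(f)=\infty$ if $D^kf$ is not in $L^p$, or not a finite measure, respectively.
\end{enumerate}
\end{assumption}

\begin{definition}
Let $L,M>0$ and $1\le q<\infty$. If $kp<d$ we put
\[
\cB=\{u\in L^2(\Omega):J(u)\le L,\ 0\le u\le M\},\qquad X(f)=\osc f=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f .
\]
If $kp\ge d$ no bound on the values is imposed, and we put
\[
\cB=\{u\in L^2(\Omega):J(u)\le L\},\qquad X(f)=J(f)^{1/p},\qquad M=L^{1/p}.
\]
The \emph{minimax risk} is $\cR(\sigma)=\inf_{\hat u}\sup_{u^\dagger\in\cB}\E\|\hat u-u^\dagger\|_q^q$, where the infimum runs over all estimators based on \eqref{model}.
\end{definition}

Since the loss is convex, randomised estimators give the same value. We use the exponents
\[
s=\frac d2+\beta,\qquad s_1=s+\Bigl(k-\frac dp\Bigr)_+,\qquad \kappa=\frac{\min(kp,d)}{s_1},\qquad q_*=\frac{p(s+k)}s .
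\]
The dense zone is $q<q_*$. For $q\ge q_*$ we put
\[
a=\frac{s(q-q_*)}{s_1},\qquad b=q-p-a,\qquad \cJ(f)=J(f)X(f)^a,
\]
with $\cJ=J$ if $a=0$. One checks that
\begin{equation}\label{exps}
a\ge0,\qquad 0<b<q,\qquad b-q=\kappa-qs/s_1 .
\end{equation}

\begin{definition}
For $q\ge q_*$, let $C_*$ be the smallest constant such that
\begin{equation}\label{GN}
\norm f_q^q\le C_*\,\cJ(f)\,\norm f_{\Hm}^b\quad\text{for all }f\in\Hm\text{ with }\cJ(f)<\infty .
\end{equation}
\end{definition}

Inequality \eqref{GN} is invariant under translation, dilation and multiplication by scalars. Clearly $C_*>0$, and Lemma \ref{count} will show that $C_*<\infty$.

Let $\cD$ be the set of dyadic cubes $Q=x_Q+r_Q[0,1)^d$, where $r_Q=2^{-j(Q)}$, $j(Q)\in\Z$ and $x_Q\in r_Q\Z^d$. Two cubes are adjacent if their closures meet and their levels $j$ differ by at most one. This defines a graph of bounded degree. We write $\dist$ for its path metric and $\cN(Q,R)$ for its closed balls. For a function $\phi$ we put
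\[
\phi_Q=r_Q^{s-d}\phi\bigl((\cdot-x_Q)/r_Q\bigr),\qquad\text{so that}\quad\norm{\phi_Q}_{\Hp}=\norm\phi_{\Hp}.
\]

Fix an integer $A>\max(s,k)$ and an orthonormal basis of compactly supported wavelets of class $C^A$. Let $\psi$ be the vector of its $2^d-1$ mother wavelets, and put
\[
\theta_Q(f)=\inner f{\psi_Q},\qquad g_Q=r_Q^{-s}\psi\bigl((\cdot-x_Q)/r_Q\bigr),\qquad f_I=\sum_{Q\in I}\theta_Q(f)\cdot g_Q\quad(I\subset\cD).
\]
We use the following standard facts \cite{Mey}. The moments of $\psi$ vanish up to order $A$. For $f$ in $L^2$ or in $\Hm$ we have $f=f_\cD$, with unconditional convergence in that space. Moreover,
\begin{equation}\label{riesz}
\Bigl\|\sum_Q\alpha_Q\cdot\psi_Q\Bigr\|_{\Hp}^2\le C\sum_Q|\alpha_Q|^2 .
\end{equation}
We write $P_0u$ for the part of the expansion with $r_Q>1$. For $u\in L^2(\Omega)$ it lies in the span of finitely many fixed scaling functions.

\section{A Scheme for Exact Minimax Estimation}\label{gen}

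\subsection{The multiresolution statistic and the estimator}

By the Fredholm alternative $K^*K$ is invertible on $\cH$, and $(K^*K)^{-1}-I$ is compact. For $\phi\in H^\beta(\R^d)$ let $\phi^\sharp\in\cH$ represent the functional $u\mapsto\inner u\phi$, and put $v_\phi=K(K^*K)^{-1}\phi^\sharp$. Then
\[
Y[\phi]:=Y(v_\phi)=\inner{u^\dagger}\phi+\sigma\eps(v_\phi)
\]
is observable. For wavelets this is the wavelet--vaguelette decomposition of \cite{Don95}.

\begin{definition}
Let $m\ge3$ be an integer such that $\psi$ is supported in $[-m,m]^d$. The \emph{dictionary} $\Phi_m$ consists of all $\phi\in H^A(\R^d)$ that are supported in $[-m,m]^d$, are orthogonal to the polynomials of degree less than $k$, and satisfy
\[
\norm\phi_{\Hp}^2+m^{-1}\norm\phi_{H^A}^2\le1 .
\]
The \emph{local statistics} of a function $u$, of the data and of the noise are
\[
S_Q(u)=\sup_{\phi\in\Phi_m}|\inner u{\phi_Q}|,\qquad \hat S_Q=\sup_{\phi\in\Phi_m}|Y[\phi_Q]|,\qquad Z_Q=\sup_{\phi\in\Phi_m}|\eps(v_{\phi_Q})| .
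\]
\end{definition}

The set $\Phi_m$ is the unit ball of a Hilbert space. If $(\phi^i)$ is an orthonormal basis of this space, then $\hat S_Q^2=\sum_iY[\phi^i_Q]^2$. Thus $\hat S_Q$ measures the energy of the data near $Q$, in position and in scale.

\begin{definition}\label{est}
Put $\lambda=\sigma\sqrt{2\kappa\log(1/\sigma)}$ and $r_\sigma=\sigma^{1/s_1}$. Define
\[
F=\{Q:r_Q\ge1\}\cup\{Q:r_\sigma\le r_Q<1,\ \hat S_Q>(1+1/m)\lambda\},\qquad w_Q=\Bigl(1-\frac{\dist(Q,F)}m\Bigr)_+ .
\]
The \emph{multiresolution screening estimator} is
\[
\hat u_m=\hat P_0+\sum_{r_Q\le1}w_Q\,Y[\psi_Q]\cdot g_Q ,
\]
where $\hat P_0$ is obtained from $P_0u^\dagger$ by replacing each scaling coefficient $\inner{u^\dagger}\phi$ with $Y[\phi]$.
\end{definition}

The sum is finite, and the estimator does not depend on $L$, $M$ or $q$. Deciding on a coefficient by looking at its neighbours is an idea from block thresholding \cite{CS}. Here the neighbourhood extends across scales, and the weights vary slowly.

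\subsection{Exact asymptotics of the risk}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $\sigma\to0$.
\begin{enumerate}[(i)]
\item If $q_*\le q<\infty$, then
\[
\cR(\sigma)=(1+o(1))\;C_*\,LM^a\,\bigl(2\kappa\,\sigma^2\log(1/\sigma)\bigr)^{b/2}.
\]
The estimators of Definition \ref{est} attain this value:
\[
\lim_{m\to\infty}\limsup_{\sigma\to0}\ \cR(\sigma)^{-1}\sup_{u^\dagger\in\cB}\E\|\hat u_m-u^\dagger\|_q^q=1 .
\]
\item If $1\le q<q_*$, there is a constant $P\in(0,\infty)$, depending only on $d,\beta,k,p,q$, such that
\[
\cR(\sigma)=(1+o(1))\;P\,L^{q/q_*}\,\sigma^{qk/(s+k)} .
\]
\end{enumerate}
\end{theorem}

The upper bound in (i) follows from the next result. It is \eqref{GN} with local statistics in place of the global norm, and it applies to the part of $u$ on which these statistics are small.

\begin{theorem}\label{interp}
Let $q\ge q_*$ and $\epsilon>0$. There is $m_0$ such that the following holds for all $m\ge m_0$, all $\lambda>0$ and all $u\in L^2(\Omega)$ with $J(u),X(u)<\infty$. Suppose that $t:\cD\to[0,1]$ satisfies $|t_Q-t_{Q'}|\le\dist(Q,Q')/m$, and that $t_Q=0$ whenever $r_Q\ge1$ or $S_Q(u)>\lambda$. Then
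\[
\Bigl\|\sum_Qt_Q\,\theta_Q(u)\cdot g_Q\Bigr\|_q^q\le(C_*+\epsilon)\,\cJ(u)\,\lambda^b .
\]
\end{theorem}

The same inequality applies to the convex programme \eqref{smre}. We use the statistic
\[
T(y)=\max_{r_\sigma\le r_Q\le1}\ \sup_{\phi\in\Phi_m}|y(v_{\phi_Q})|
\]
and minimise over $L^2(\Omega)$, with the additional constraint $0\le u\le M$ if $kp<d$.

\begin{corollary}\label{cor}
Let $q\ge q_*$, $\alpha\in(0,1)$ and $\epsilon>0$, and fix $m$ large enough. For all small $\sigma$ and all $u^\dagger\in\cB$, with probability at least $1-\alpha$ every solution $\hat u$ of \eqref{smre} satisfies $J(\hat u)\le J(u^\dagger)$ and
\[
\|\hat u-u^\dagger\|_q\le(2+\epsilon)\Bigl(\frac d{\min(kp,d)}\Bigr)^{b/(2q)}\cR(\sigma)^{1/q}.
\]
\end{corollary}

\begin{remark}
For the total variation we have $\lambda=\sigma\sqrt{2\log(1/r_\sigma)}$. A simultaneous confidence statement over all cubes leads instead to the threshold $\sigma\sqrt{2d\log(1/r_\sigma)}$, which explains the second factor in Corollary \ref{cor}. The estimator $\hat u_m$ accepts almost $r_\sigma^{1-d}$ false alarms. This is the number of cubes of side $r_\sigma$ that meet an edge.
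\end{remark}

\section{Applications and Examples}\label{ex}

\subsection{Total variation denoising}

Let $K=I$, $\beta=0$, $k=p=1$ and $d\ge2$. Then $q_*=1+2/d$ and $b=\kappa=2/d$. Let $\omega_d$ be the volume of the unit ball. By H\"older's inequality and the isoperimetric inequality,
\[
\norm f_q^q\le\norm f_\infty^{a}\norm f_{d/(d-1)}\norm f_2^{2/d}\le\frac{\cJ(f)\norm f_2^{2/d}}{d\,\omega_d^{1/d}} .
\]
Indicator functions of balls give equality, so $C_*=1/(d\omega_d^{1/d})$. For every $q\ge1+2/d$ we obtain
\[
\cR(\sigma)=(1+o(1))\,\frac{LM^{q-1-2/d}}d\Bigl(\frac{4\sigma^2\log(1/\sigma)}{d\,\omega_d}\Bigr)^{1/d}.
\]
The case $d=q=2$ is \eqref{plane}. There the error of the SMRE in Corollary \ref{cor} is at most $2^{5/4}+\epsilon$ times $\cR(\sigma)^{1/2}$.

For $d=1$ the quadratic loss lies in the dense zone. Theorem \ref{main}(ii) shows that $\cR(\sigma)/(L^{2/3}\sigma^{4/3})$ converges. The rate in this case is classical \cite{DJ98}.

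\subsection{Deconvolution and tomography}

Suppose that $\norm{Ku}^2=\int h|\hat u|^2$, where $h\ge0$ is locally integrable and $h(\xi)|\xi|^{2\beta}\to1$ as $|\xi|\to\infty$. Elements of $\cH$ are supported in $\overline\Omega$, so their Fourier transforms are analytic, and weak convergence in $\cH$ implies locally uniform convergence of the transforms. This gives Assumption \ref{ass}(i).

Examples are convolutions with Mat\'ern kernels and, after multiplication by a constant, the X-ray transform ($\beta=1/2$) and the Radon transform ($\beta=(d-1)/2$). For the total variation in $d\ge2$ we always have $q_*\le2$. Hence Theorem \ref{main}(i) gives the quadratic risk in all these problems. In planar tomography it is
\[
(1+o(1))\,C_*LM^{1/3}\bigl(\tfrac43\sigma^2\log(1/\sigma)\bigr)^{1/3},\qquad
C_*=\sup_f\frac{\norm f_2^2}{|Df|(\R^2)\,(\osc f)^{1/3}\norm f_{\dot H^{-1/2}}^{2/3}} .
\]

\subsection{A Sobolev ball}

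Let $d=1$, $K=I$ and $J(u)=\int|u'|^2$. The quadratic risk is the subject of Pinsker's theorem. The boundary of the sparse zone is $q_*=6$, and there \eqref{GN} is the sharp inequality $\norm f_6^6\le4\pi^{-2}\norm{f'}_2^2\norm f_2^4$; see \cite{Wei}. Therefore
\[
\inf_{\hat u}\sup_{u^\dagger\in\cB}\E\|\hat u-u^\dagger\|_6^6=(1+o(1))\,\frac{16}{\pi^2}\,L\,\sigma^4\log^2(1/\sigma).
\]

\appendix
\section{Proofs}\label{app}

In Sections \ref{app:aux} and \ref{app:interp}, constants $C$ depend only on $d,\beta,k,p,q$ and the wavelets, unless a subscript indicates otherwise. Until Section \ref{app:dense} we assume $q\ge q_*$.

\subsection{Auxiliary results}\label{app:aux}

For a cube $B$ let $\omega(f,B)=\inf|B|^{-1}\int_B|f-\pi|$, where the infimum runs over polynomials $\pi$ of degree less than $k$. Let $NQ$ be the concentric $N$-fold dilate of $Q$. The vanishing moments and Poincar\'e's inequality give
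\begin{gather}
|\theta_Q(f)|\le Cr_Q^s\,\omega(f,CQ),\qquad |\theta_Q(f)|\le CS_Q(f)\le C_mr_Q^s\,\omega(f,3mQ),\label{moments}\\
\omega(f,NQ)\le C_Nr_Q^{k-d}\int_{NQ}|D^kf|,\qquad r_Q^s\,\omega(f,NQ)\le C_Nr_Q^{s_1}X(f).\label{poinc}
\end{gather}
We measure sets of cubes by $\mu(I)=\sum_{Q\in I}r_Q^{d-qs}$.

\begin{lemma}\label{count}
Let $\tau>0$, and let $f$ be in $L^2$ or in $\Hm$ with $\cJ(f)<\infty$.
\begin{enumerate}[(i)]
\item $\mu(\{Q:r_Q^s\,\omega(f,NQ)>\tau\})\le C_N\tau^{b-q}\cJ(f)$.
\item If $I$ is finite and $|\alpha_Q|\le\tau$, then $\|\sum_{Q\in I}\alpha_Q\cdot g_Q\|_q^q\le C\tau^q\mu(I)$.
\item If $|t_Q|\le1$, and $t_Q=0$ whenever $|\theta_Q(f)|>\tau$, then $\|\sum_Qt_Q\theta_Q(f)\cdot g_Q\|_q^q\le C\tau^b\cJ(f)$.
\end{enumerate}
The same holds for every translate of the grid $\cD$. Moreover, $C_*<\infty$.
\end{lemma}

\begin{proof}
Let $I$ be the set in (i). We first show that
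\begin{equation}\label{weak}
\sum_{Q\in I}r_Q^{d-p(s+k)}\le C_N\tau^{-p}J(f).
\end{equation}
Let $p>1$, and let $h$ be the Hardy--Littlewood maximal function of $|D^kf|$. By \eqref{poinc} we have $\tau r_Q^{-s-k}\le C_Nh$ on each $Q\in I$. Summing a geometric series gives $\sum_{Q\in I}(\tau r_Q^{-s-k})^p\mathbf 1_Q\le C_Nh^p$. Integration and the maximal inequality yield \eqref{weak}.

For $p=1$ we use the theorem of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. It states that for $\gamma<1-1/d$ and $f\in BV(\R^d)$,
\[
\sum\Bigl\{|Q|^\gamma:\ Q\in\cD,\ |Q|^{-1-1/d}\int_Q\int_Q|f(x)-f(y)|\,dx\,dy>\tau|Q|^\gamma\Bigr\}\le C_\gamma\tau^{-1}|Df|(\R^d).
\]
With $\gamma=1-(s+1)/d$ this is \eqref{weak} for $N=1$. Integrability of $f$ is not needed: for finitely many cubes, subtract the mean over a large ball and cut off, which changes the variation by a bounded factor. For general $N$, each $NQ$ lies in a cube of comparable size from one of the $3^d$ dyadic systems shifted by thirds. On any finite range of levels these systems are translates of $\cD$, so \eqref{weak} follows.

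By \eqref{poinc}, every $Q\in I$ satisfies $r_Q^{-s_1}\le C_NX(f)/\tau$. Since $d-qs=d-p(s+k)-s_1a$, part (i) follows from \eqref{weak}.

Each point lies in the support of boundedly many $g_Q$ per level, and $|g_Q|\le Cr_Q^{-s}$. The finest level dominates, so
\[
\Bigl|\sum_{Q\in I}\alpha_Q\cdot g_Q\Bigr|^q\le C\tau^q\sum_{Q\in I}r_Q^{-qs}\mathbf 1_{\operatorname{supp}g_Q}.
\]
This proves (ii). For (iii) it suffices to treat finite sums, by lower semicontinuity of the norm. By (i), (ii) and \eqref{moments}, the terms with $2^{-i-1}\tau<|\theta_Q|\le2^{-i}\tau$ have a sum of norm at most $C(2^{-i}\tau)^{b/q}\cJ(f)^{1/q}$. Now sum over $i\ge0$. Finally, (iii) with $\tau=C\norm f_{\Hm}$ shows that $C_*<\infty$.
\end{proof}

We shall use two elementary facts.
\begin{enumerate}
\item[(F1)] Let $f\in L^2$ be smooth and $e\in\R^d$. If $(e\cdot\nabla f)_-$ is integrable, then $e\cdot\nabla f$ is integrable with integral zero. Indeed, on almost every line parallel to $e$, the function $f$ tends to zero along a sequence in each direction.
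\item[(F2)] Let $\chi\in L^1$ and $h\in L^p$, with $\int h=0$ if $p=1$. Then $R^{-d}\chi(\cdot/R)*h\to0$ in $L^p$ as $R\to\infty$.
\end{enumerate}
Fix an integer $l>2\beta+1$.

\begin{lemma}\label{dense}
The best constant in \eqref{GN} does not change if $f$ is restricted to the functions $\Delta^lg$ with $g\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
Since $\norm\cdot_q$ is lower semicontinuous, it suffices to approximate $f$ in $\Hm$ by such functions without increasing $J$ and $\osc$ in the limit. We do this in three steps.

First convolve with a narrow Schwartz probability density that has compact spectrum. This does not increase $J$ or $\osc$, and afterwards $f\in L^2$ has compact spectrum.

Next subtract $R^{-d}\chi(\cdot/R)*f$, where $\hat\chi\in C_c^\infty$ is constant near $0$ and $\int\chi=1$. As $R\to\infty$ this term tends to zero uniformly and in $\Hm$. Its $k$-th derivatives tend to zero in $L^p$ by (F1) and (F2).

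Now the spectrum of $f$ lies in an annulus. Every derivative of $g=\Delta^{-l}f$ is a convolution of $D^kf$ with Schwartz functions. It therefore lies in $L^p\cap L^2$ and vanishes at infinity. If $\zeta\in C_c^\infty$ equals one near $0$, then $\Delta^l(\zeta(\cdot/R)g)\to f$ uniformly, in $W^{k,p}$ and in $\Hm$.
\end{proof}

We now distribute $J(f)$ over the cubes. Let $\gamma_j$ be the uniform density on $[-2^{-j},2^{-j}]^d$. The infinite convolution $\rho_j=\gamma_j*\gamma_{j+1}*\cdots$ is a smooth, compactly supported probability density. Put
\[
h_j=D^k(\rho_j*f),\qquad e_j^f=\gamma_j*|h_{j+1}|^p-|h_j|^p,\qquad E_f(I)=\sum_{Q\in I}\int_Qe^f_{j(Q)} .
\]
Since $h_j=\gamma_j*h_{j+1}$, Jensen's inequality gives $e_j^f\ge0$.

\begin{lemma}\label{identity}
If $f$ is in $L^2$ or in $\Hm$, then $E_f(\cD)=J(f)$, whether finite or not.
\end{lemma}

\begin{proof}
The function $\rho_j*f$ and all its derivatives are in $L^2$. Suppose that $J(f)<\infty$. Then $\int e_j^f=\norm{h_{j+1}}_p^p-\norm{h_j}_p^p$. We have $\norm{h_j}_p^p\to J(f)$ as $j\to\infty$. As $j\to-\infty$, (F1) and (F2) give $\norm{h_j}_p\le\norm{\gamma_j*h_0}_p\to0$. This proves the identity.

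It remains to show that $E=E_f(\cD)<\infty$ implies $J(f)<\infty$. Fix $j$. For $i<j$ put $\gamma=\gamma_i*\dots*\gamma_{j-1}$ and $R=2^{-i}$. Telescoping gives
\[
\int\bigl(\gamma*|h_j|^p-|h_i|^p\bigr)=\sum_{n=i}^{j-1}\int e_n^f\le E .
\]
So the integrand is at most $ER^{-d}$ at some point $y\in B=[-R/2,R/2]^d$. Put $c_i=h_i(y)$, and let $\nu_i$ be a subgradient of $|\cdot|^p$ at $c_i$. The integrand at $y$ equals
\[
\int\gamma(y-x)\bigl(|h_j(x)|^p-|c_i|^p-\nu_i\cdot(h_j(x)-c_i)\bigr)\,dx ,
\]
and the bracket is nonnegative. The factors of $\gamma$ after the first form a symmetric product measure on $[-R,R]^d$. Hence $\gamma\ge(4R)^{-d}$ on $[-R,R]^d$, and the integral of the bracket over $B$ is at most $4^dE$.

Let $i\to-\infty$. Then $|c_i|\le\norm{\gamma_i}_2\norm{h_j}_2\to0$. Along a subsequence $\nu_i\to\nu$, where $\nu=0$ if $p>1$ and $|\nu|\le1$ if $p=1$. Fatou's lemma yields $\int(|h_j|^p-\nu\cdot h_j)\le4^dE$. If $p=1$, this integrand dominates $(\nu\cdot h_j)_-$, so $\int\nu\cdot h_j=0$ by (F1). In both cases $\norm{h_j}_p^p\le4^dE$ for all $j$, and thus $J(f)<\infty$.
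\end{proof}

\subsection{The sharp interpolation inequality}\label{app:interp}

We first treat one isolated cluster of coefficients. Put $C(\eta)=(C_*^{1/q}+C_1\eta^{b/q})^q$, where $C_1^q$ is $2^b$ times the constant of Lemma \ref{count}(iii).

\begin{lemma}\label{local}
For $\eta,\delta\in(0,1)$ and $R\ge1$ there is $R'\ge R$ with the following property. Let $m\ge R'$, let $u\in L^2(\Omega)$ satisfy $J(u),X(u)<\infty$, and let $Q$ be a cube with $S_Q(u)\le1$. Let $I\subset\cN(Q,R)$, and suppose that $|\theta_{Q'}(u)|\le\eta$ for all $Q'\in\cN(Q,R')\setminus I$. Then
\begin{equation}\label{localineq}
\norm{u_I}_q^q\le C(\eta)\,X(u)^a\,E_u(\cN(Q,R'))+\delta\,r_Q^{d-qs}.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $u\mapsto r_Q^su(x_Q+r_Q\,\cdot)$ moves $Q$ to the unit cube $Q_0$ and $\cD$ to an integer translate of $\cD$. It preserves the coefficients and the local statistics, and it multiplies each term of \eqref{localineq} by $r_Q^{qs-d}$.

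Suppose the lemma is false. For every large $n$ we then have a rescaled counterexample $u_n$ with $R'=n$, a set $I_n$ and a translated grid $\cD_n$. Only finitely many cubes can lie within a given distance of $Q_0$ in any of these grids. So we may assume that $I_n=I$ is fixed. With $E_n=E_{u_n}(\cN(Q_0,n))$ we have
\begin{equation}\label{contra}
\norm{(u_n)_I}_q^q>C(\eta)X(u_n)^aE_n+\delta .
\end{equation}

\emph{The limit profile.} The sets $\Phi_m$ increase with $m$, and $|\inner{u_n}\phi|\le1$ on $\Phi_n$. By weak compactness and a diagonal argument, we may assume that $\inner{u_n}\phi$ converges for every compactly supported $\phi\in H^A$ whose moments of order less than $k$ vanish. The limit is bounded by $\norm\phi_{\Hp}$. It therefore equals $\inner f\phi$ for some $f$ with $\norm f_{\Hm}\le1$.

In particular $(u_n)_I\to f_I$ in $L^q$, and $f\ne0$ by \eqref{contra}. A nonzero element of $\Hm$ is not a polynomial, so $J(f)>0$ and $X(f)>0$.

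\emph{Lower semicontinuity.} Translates of the components of $D^k\rho_j$ are admissible test functions. Hence $D^k(\rho_j*u_n)\to D^k(\rho_j*f)$ pointwise and locally boundedly, and $e_j^{u_n}\to e_j^f$ pointwise. At each level the cubes of $\cN(Q_0,n)$ exhaust $\R^d$. Fatou's lemma and Lemma \ref{identity} give
\[
J(f)\le\liminf E_n .
\]
We also have $X(f)\le\liminf X(u_n)$. For $kp\ge d$ this follows from $E_n\le J(u_n)$. For $kp<d$, assume that the lower limit is finite, and let $\tilde f$ be a weak$^*$ limit in $L^\infty$ along a subsequence that attains it. Then $\osc\tilde f\le\liminf\osc u_n$ and $D^k(f-\tilde f)=0$. The polynomial $f-\tilde f$ is constant, because $\rho_0*f$ is bounded. This proves the claim. All factors being positive, we conclude from \eqref{contra} that
\[
\cJ(f)\le\liminf X(u_n)^aE_n<\infty .
\]

\emph{Conclusion.} Normalised dilates and translates of $\psi$ tend weakly to zero in $\Hp$ when position and scale leave every compact subset of $\R^d\times(0,\infty)$. Hence there is $R''$, independent of $n$, such that $|\theta_{Q'}(f)|\le\eta$ for all $Q'\in\cD_n$ outside $\cN(Q_0,R'')$. On the finitely many remaining cubes the coefficients of $u_n$ converge to those of $f$. So for large $n$ we have $|\theta_{Q'}(f)|\le2\eta$ for all $Q'\in\cD_n\setminus I$. By \eqref{GN} and Lemma \ref{count}(iii) for the grid $\cD_n$,
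\[
\norm{f_I}_q\le\norm f_q+\norm{f-f_I}_q\le\bigl(C(\eta)\cJ(f)\bigr)^{1/q}.
\]
This contradicts \eqref{contra} in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
Since $q=p+a+b$, we may assume $\lambda=1$. Fix $\eta\in(0,1)$ and put
\[
H=\{Q:|\theta_Q(u)|>\eta\},\qquad H'=\{Q\in H:t_Q>0\}.
\]
The set $H'$ is finite by \eqref{moments} and \eqref{poinc}, and $\mu(H)\le C\eta^{b-q}\cJ(u)$ by Lemma \ref{count}(i). Call a function \emph{negligible} if the $q$-th power of its norm is at most $C\eta^b\cJ(u)$. By Lemma \ref{count}(iii), the terms with $Q\notin H$ have a negligible sum.

\emph{Step 1: few large coefficients lie near a cube of $H'$.} Let $Q\in H'$, so that $S_Q(u)\le1$, and let $\bar R\ge1$. Define $\phi$ by $\phi_Q=\sum\theta_{Q'}(u)\cdot\psi_{Q'}$, and put $\Theta^2=\sum|\theta_{Q'}(u)|^2$. Both sums run over $\cN(Q,\bar R)$. By \eqref{riesz} we have $\norm\phi_{\Hp}\le C\Theta$. Also $\norm\phi_{H^A}\le C_{\bar R}\Theta$, and the support of $\phi$ is bounded in terms of $\bar R$. So $\phi\in C\Theta\,\Phi_m$ if $m$ is large in terms of $\bar R$. It follows that $\Theta^2=\inner u{\phi_Q}\le C\Theta$, that is,
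\begin{equation}\label{bessel}
\sum_{Q'\in\cN(Q,\bar R)}|\theta_{Q'}(u)|^2\le C_0 ,
\end{equation}
with $C_0$ independent of $\bar R$. In particular $\cN(Q,\bar R)$ contains at most $C_0\eta^{-2}$ cubes of $H$.

\emph{Step 2: isolated clusters.} Let $n=\lceil C_0\eta^{-2-q}\rceil$. Choose radii $1=R_1<\dots<R_{n+1}$ such that $R_{i+1}\ge2R'$, where $R'$ is given by Lemma \ref{local} for $\eta$, $\delta=\eta^q$ and $R=R_i$. Step 4 imposes one more lower bound on $R_{i+1}$ in terms of $R_i$ and $\eta$. Take $m\ge R_{n+1}/\eta$ so large that \eqref{bessel} holds with $\bar R=R_{n+1}$. None of these choices depends on $u$.

For each $Q\in H'$, at most $C_0\eta^{-2}$ of the $n$ annuli $\cN(Q,R_{i+1})\setminus\cN(Q,R_i)$ meet $H$. By averaging, there is an index $i$ such that the set $H''$ of all $Q\in H'$ whose $i$-th annulus meets $H$ satisfies $\mu(H'')\le\eta^q\mu(H)$. Put $R=R_i$.

Let $(Q_\nu)$ be a maximal family in $H'\setminus H''$ with mutual distances greater than $R$. These distances then exceed $R_{i+1}$. The sets $I_\nu=H\cap\cN(Q_\nu,R)$ are disjoint and cover $H'\setminus H''$.

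By \eqref{bessel} and Lemma \ref{count}(ii), the terms with $Q\in H''\setminus\bigcup I_\nu$ have a negligible sum. Replacing $t_Q$ by $t_{Q_\nu}$ on $I_\nu$ changes each coefficient by at most $CR/m\le C\eta$, so this change is negligible too. It remains to estimate $\sum_\nu f_\nu$, where $f_\nu=t_{Q_\nu}u_{I_\nu}$.

\emph{Step 3: the clusters use disjoint parts of $J(u)$.} Lemma \ref{local} applies to each pair $(Q_\nu,I_\nu)$, and the balls $\cN(Q_\nu,R')$ are disjoint. By Lemma \ref{identity},
\[
\sum_\nu\norm{f_\nu}_q^q\le C(\eta)X(u)^aE_u(\cD)+\eta^q\mu(H)\le\bigl(C(\eta)+C\eta^b\bigr)\cJ(u).
\]

\emph{Step 4: the clusters hardly overlap.} Write $r_\nu$ for the side of $Q_\nu$. By \eqref{bessel} we have $|f_\nu|\le C_Rr_\nu^{-s}\mathbf 1_{B_\nu}$, where $B_\nu=C_RQ_\nu$. If $B_\nu$ and $B_{\nu'}$ meet and $\nu\ne\nu'$, then
\[
R_{i+1}<\dist(Q_\nu,Q_{\nu'})\le|\log_2(r_\nu/r_{\nu'})|+C_R .
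\]
So the two sides differ by a factor of at least $G=2^{R_{i+1}-C_R}$, and we may assume $G^s\ge2$.

At each point, single out the term $f_\nu$ with the smallest $r_\nu$ among those for which $B_\nu$ contains the point. The function so obtained has $q$-th power of norm at most $\sum_\nu\norm{f_\nu}_q^q$. The other terms add up to at most $2C_R(Gr_\nu)^{-s}$ at that point. Their sum therefore has $q$-th power of norm at most $C_RG^{-sq}\mu(H)$. This is negligible if $R_{i+1}$ is large in terms of $R_i$ and $\eta$.

Altogether the norm in the theorem is at most $(C_*^{1/q}+C\eta^{b/q})\cJ(u)^{1/q}$. Now choose $\eta$ small.
\end{proof}

\subsection{Upper bounds in the sparse zone}

Fix $m\ge m_0$ as in Theorem \ref{interp}. Constants may now also depend on $m,K,L,M$. Call a cube \emph{relevant} if $r_Q\le1$ and $x_Q+r_Q[-m,m]^d$ meets $\Omega$. There are at most $Cr^{-d}$ relevant cubes of side $r$. For all other cubes of side at most one, the coefficients and statistics of signal and noise vanish.

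We have $\norm{v_\phi}^2=\inner{(K^*K)^{-1}\phi^\sharp}{\phi^\sharp}_\cH$ and $\|\phi^\sharp\|_\cH\le\norm\phi_{H^\beta}$. Moreover,
\[
\norm{\phi_Q}_{H^\beta}^2=\int(r_Q^2+|\xi|^2)^\beta|\hat\phi|^2 .
\]
Since $A-\beta>d/2$, the embedding of the span of $\Phi_m$ into $H^\beta$ is Hilbert--Schmidt. Hence $\E Z_Q^2\le C$ for $r_Q\le1$. As $r_Q\to0$, the functions $\phi_Q$ tend weakly to zero in $H^\beta$, uniformly in $\phi\in\Phi_m$ and in the position, because $\norm{\phi_Q}_1\le Cr_Q^s$. Compactness of $(K^*K)^{-1}-I$ then gives $\norm{v_{\phi_Q}}\le1+o(1)$ uniformly. By Gaussian concentration,
\begin{equation}\label{tail}
\Prob(Z_Q>z)\le\exp\Bigl(-\frac{(z-C)_+^2}{2v(r_Q)^2}\Bigr)\qquad(r_Q\le1),
\end{equation}
where $v$ is bounded and $v(r)\to1$ as $r\to0$. From \eqref{moments} and \eqref{poinc} we also get
\begin{equation}\label{fine}
S_Q(u)\le C\sigma=o(\lambda)\qquad\text{if }r_Q<r_\sigma\text{ and }X(u)\le M .
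\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(i)]
Let $u=u^\dagger\in\cB$. Write $\theta_Q=\theta_Q(u)$ and $Y[\psi_Q]=\theta_Q+\sigma\eps_Q$, so that $|\eps_Q|\le CZ_Q$. Define weights $w_Q^+$ like $w_Q$, with $F$ replaced by
\[
F^+=F\cup\{Q:S_Q(u)>(1+2/m)\lambda\}.
\]
With $\alpha_Q=(w_Q-w_Q^+)\theta_Q+w_Q\sigma\eps_Q$ we have
\begin{equation}\label{split}
\hat u_m-u=(\hat P_0-P_0u)-\sum_Q(1-w_Q^+)\theta_Q\cdot g_Q+\sum_{r_Q\le1}\alpha_Q\cdot g_Q .
\end{equation}
The first term has $q$-th moment $O(\sigma^q)=o(\lambda^b)$. By Theorem \ref{interp}, for every realisation of the noise the second has $q$-th power of norm at most
\[
(C_*+\epsilon)LM^a(1+2/m)^b\lambda^b .
\]
It remains to show that the third term has $q$-th moment $o(\lambda^b)$, uniformly in $u$.

By \eqref{fine} this term involves only relevant cubes of side at least $2^{-m}r_\sigma$. So its moment of order $2q$ is bounded by a power of $1/\sigma$. By \eqref{tail} and the Cauchy--Schwarz inequality, we may restrict attention to the event that $\sigma Z_Q\le C_2\lambda$ for all these cubes, where $C_2$ is a large constant. On this event $|\alpha_Q|\le C\lambda$. Indeed, $w_Q\ne w_Q^+$ implies $Q\notin F$, and then $S_Q(u)\le C\lambda$.

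For a set $I$ of cubes, let $I^*$ be the set of relevant cubes within distance $m$ of $I$. Note that $\mu(I^*)\le C\mu(I)$. Fix $0<\delta<1/m$, and define the following sets of relevant cubes:
\begin{align*}
I_1&=\{Q:S_Q(u)>\lambda/(2m)\text{ or }r_Q\ge2^{-m}\}^*,\\
I_2&=\{Q\in I_1:\sigma Z_Q>\delta\lambda\}^*,\\
I_3&=\{Q:r_Q\ge r_\sigma,\ \sigma Z_Q>(1+1/(2m))\lambda\}^* .
\end{align*}
The coefficients $\alpha_Q$ vanish outside $I_1\cup I_3$. Every cube of $F^+\setminus F$ lies in $I_1$ and satisfies $\sigma Z_Q>\lambda/m$. Hence on $I_1\setminus I_2$ we have $w_Q=w_Q^+$ and $|\alpha_Q|\le C\delta\lambda$. Lemma \ref{count}(ii) gives
\[
\Bigl\|\sum\alpha_Q\cdot g_Q\Bigr\|_q^q\le C\lambda^q\bigl(\delta^q\mu(I_1)+\mu(I_2)+\mu(I_3)\bigr),
\]
with $C$ independent of $\delta$.

The set $I_1$ is deterministic, and $\mu(I_1)\le C\lambda^{b-q}$ by \eqref{moments} and Lemma \ref{count}(i). Since $\lambda/\sigma\to\infty$, \eqref{tail} gives $\E\mu(I_2)=o(\lambda^{b-q})$. For all but a bounded number of relevant cubes, \eqref{tail} bounds the probability of the event defining $I_3$ by $\sigma^{\kappa+\kappa/(2m)}$. By \eqref{exps},
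\[
\E\mu(I_3)\le C+Cr_\sigma^{-qs}\sigma^{\kappa+\kappa/(2m)}=C+C\sigma^{b-q+\kappa/(2m)}=o(\lambda^{b-q}).
\]
As $\delta$ is arbitrary, the third term of \eqref{split} has $q$-th moment $o(\lambda^b)$. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{tail} and a union bound, $\sigma z(\alpha)\le\lambda'$ for some $\lambda'=(1+o(1))(d/\min(kp,d))^{1/2}\lambda$. With probability at least $1-\alpha$ the function $u^\dagger$ is feasible, and then $J(\hat u)\le J(u^\dagger)$. On this event $h=(\hat u-u^\dagger)/2$ satisfies $J(h)\le L$ and $X(h)\le M$. By feasibility and \eqref{fine}, it also satisfies $S_Q(h)\le\lambda'$ for all $r_Q\le1$.

Apply Theorem \ref{interp} to $h$ with $t_Q=\min(1,j(Q)_+/m)$. The omitted part of $h$ consists of $P_0h$ and a bounded number of wavelet terms. Each scaling function agrees on $\Omega$ with a multiple of an element of $\Phi_m$, since its moments can be corrected outside $\overline\Omega$. So the omitted part has norm $O(\lambda')=o(\lambda^{b/q})$. The claim follows from Theorem \ref{main}(i).
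\end{proof}

\subsection{The lower bound in the sparse zone}

We use the following comparison of experiments.
\begin{enumerate}
\item[(F3)] Let $B$ be a linear contraction between Hilbert spaces. From $Y=x+\sigma\eps$ one can simulate an observation of $Bx$ at noise level $\sigma$. It is given by $v\mapsto Y(B^*v)+\sigma\tilde\eps((I-BB^*)^{1/2}v)$, with an independent white noise $\tilde\eps$.
\end{enumerate}
Next, let $f,f'\in H^{-\beta}$ be supported in $\overline\Omega$, with vanishing moments of order less than $l$. Put $G_x(f,f')=\inner f{f'(\cdot-x)}_{\Hm}$. This form is given by the Riesz kernel, which is smooth away from the origin. Its derivatives of order $i\ge l$ are $O(|x|^{2\beta-d-i})$. Taylor expansion therefore yields
\begin{equation}\label{offdiag}
|G_x(f,f')|\le C_\epsilon|x|^{-d-1}\norm f_{H^{-\beta}}\norm{f'}_{H^{-\beta}}\qquad\text{for }|x|_\infty\ge1+\epsilon .
\end{equation}
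The next lemma does not involve $q$.

\begin{lemma}\label{pack}
Let $\cG\subset L^2(\Omega)$ be a finite-dimensional space of functions whose moments of order less than $l$ vanish, with a Euclidean norm $|\cdot|_\cG$. Let $D>1$, and suppose that all finite families in $\cG$ satisfy
\begin{equation}\label{frame}
\Bigl\|\sum_{z\in\Z^d}f_z(\cdot-Dz)\Bigr\|_{\Hm}^2\le\sum_z|f_z|_\cG^2 .
\end{equation}
Let $\epsilon>0$, and let $r$ be small enough. Suppose that $u^\dagger=u_0+\sum_zr^{-s}f_z(\cdot/r-Dz)$, where $u_0$ is known and the sum runs over cells contained in $\Omega$. Then $Y$ can be simulated from the observations $(1+\epsilon)f_z+\sigma\xi_z$, where the $\xi_z$ are independent standard Gaussian vectors in $\cG$.
\end{lemma}

\begin{proof}
Let $\sum|f_z|_\cG^2=1$ and $h=u^\dagger-u_0$. Then $\norm h_\cH\le\norm h_{\Hm}\le1$. For $\phi\in C_c^\infty$, the vanishing moments give
\[
|\inner h\phi|\le C_\phi r^{d-s+l}\sum|f_z|_\cG\le C_\phi r^{l-\beta}.
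\]
So $h$ tends weakly to zero in $\cH$ as $r\to0$, uniformly over the families. By Assumption \ref{ass}(i) we have $\norm{Kh}\le1+\epsilon$ for small $r$. Now apply (F3).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(i)]
We use a sparse prior of the kind considered in \cite{DJ94}, built from a nearly extremal function of \eqref{GN}. Fix a small $\epsilon>0$. By Lemma \ref{dense} and invariance there is $f=\Delta^lg\neq0$, with $g\in C_c^\infty(\Omega)$, such that
\[
\norm f_q^q\ge(1-\epsilon)C_*\cJ(f)\norm f_{\Hm}^b .
\]
Choose $c,r>0$ such that $f_\sigma=cf(\cdot/r)$ satisfies $X(f_\sigma)=M$ and $\norm{f_\sigma}_{\Hm}=(1-\epsilon)\lambda$. Then $r$ is a constant multiple of $\lambda^{1/s_1}$.

If $kp\ge d$, put $n=1$, $u_0=0$ and $\Omega_0=\Omega$. If $kp<d$, put $n=\lfloor(1-\epsilon)L/J(f_\sigma)\rfloor$, which is of order $r^{kp-d}$. In this case $c_0=-\inf f_\sigma\in[0,M]$ does not depend on $\sigma$. Fix $u_0\in C_c^\infty(\Omega)$ with $0\le u_0\le c_0$ and $J(u_0)\le\epsilon L$, equal to $c_0$ on a small open cube $\Omega_0$. This is possible by scaling, since $kp<d$. In both cases, for small $\sigma$,
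\begin{equation}\label{value}
n\norm{f_\sigma}_q^q\ge(1-\epsilon)^{b+3}C_*LM^a\lambda^b .
\end{equation}

By \eqref{offdiag} there is $D$ such that \eqref{frame} holds for $\cG=\R f$ with $|\cdot|_\cG=(1+\epsilon/4)\norm\cdot_{\Hm}$. Among the cells $r(\overline\Omega+Dz)$ contained in $\Omega_0$ we can select $n$ disjoint groups of $N=\sigma^{-\kappa+o(1)}$ cells each. Let $f_{i\nu}$ be the translate of $f_\sigma$ to cell $\nu$ of group $i$. Put
\[
u^\dagger=u_0+\sum_{i=1}^nf_{i\nu_i},
\]
with $\nu_1,\dots,\nu_n$ independent and uniform on $\{1,\dots,N\}$. Then $u^\dagger\in\cB$.

By Lemma \ref{pack}, applied with $\epsilon/4$, it suffices to bound the Bayes risk for the observations
\[
y_{i\nu}=\tau\mathbf 1_{\{\nu=\nu_i\}}+\xi_{i\nu},\qquad \tau=(1+\epsilon/4)^2(1-\epsilon)\lambda/\sigma,
\]
where the $\xi_{i\nu}$ are independent standard normal variables. For small $\sigma$ we have $\tau\le(1-\epsilon/4)\sqrt{2\log N}$. The posterior probability $\pi_{i\nu}$ of the event $\nu_i=\nu$ is proportional to $\exp(\tau y_{i\nu})$. The maximum of $N-1$ independent standard normal variables is $(1+o(1))\sqrt{2\log N}$ in probability. Hence $\pi_{i\nu_i}\to0$ in probability.

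Let $\pi\le\delta<1/2$ and $c_\delta=(1-(2\delta)^{1/q})^q$. For real $x,y$ we have
\[
\pi|x-y|^q+(1-\pi)|y|^q\ge c_\delta\,\pi|x|^q ,
\]
as one sees by distinguishing whether $|y|\ge(2\delta)^{1/q}|x|$. On cell $(i,\nu)$ we have $u^\dagger-u_0=f_{i\nu}\mathbf 1_{\{\nu=\nu_i\}}$. Integrating the last inequality over the cells, we find for every estimator that
\[
\E\|\hat u-u^\dagger\|_q^q\ge c_\delta\norm{f_\sigma}_q^q\sum_{i,\nu}\E\bigl[\pi_{i\nu}\mathbf 1_{\{\pi_{i\nu}\le\delta\}}\bigr]=c_\delta\,n\norm{f_\sigma}_q^q\,\Prob(\pi_{1\nu_1}\le\delta).
\]
Use \eqref{value}, and let first $\sigma$ and then $\delta$ and $\epsilon$ tend to zero.
\end{proof}

\subsection{The dense zone}\label{app:dense}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $e=qk/(s+k)$. We show that the risk is of order at most $\sigma^e$, and then that many small copies of one problem fit into another.

\emph{Step 1: $\cR(\sigma)\le C\sigma^e$.} We use level-dependent thresholds as in \cite{DelJ}. By H\"older's inequality we may assume $p\le q<q_*$. For cubes of one side $r$ we have
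\[
\Bigl\|\sum\alpha_Q\cdot g_Q\Bigr\|_q^q\le Cr^{d-qs}\sum|\alpha_Q|^q,\qquad\sum|\theta_Q(u^\dagger)|^p\le Cr^{p(s+k)-d},
\]
the second by \eqref{moments} and \eqref{poinc}. Let $r_*$ be a dyadic number of order $\sigma^{1/(s+k)}$. Keep $\hat P_0$ and all $Y[\psi_Q]$ with $r_*\le r_Q\le1$. The error at such a level has $q$-th moment at most $C\sigma^qr^{-qs}$.

At side $r=2^{-i}r_*$, $i\ge1$, apply soft thresholding at $\tau_i=C_3\sigma\sqrt i$. A coefficient $\theta$ with noise $\zeta$ then has error at most $\min(|\theta|,2\tau_i)+(|\zeta|-\tau_i)_+$. For $C_3$ large, the error at this level has $q$-th moment at most
\[
Cr^{s(q_*-q)}\tau_i^{q-p}+C\sigma^qr^{-qs}2^{-i(qs+1)} .
\]
All these bounds are $C\sigma^e$ times a factor that decays geometrically with the distance from level $r_*$. Minkowski's inequality gives the claim.

\emph{Step 2: nearly orthogonal cells.} Let $K_1,M_1$ be a second choice of operator and bound, with the same $\beta$ and $L$, and with minimax risk $\cR_1$. Fix a small $\epsilon>0$ and put $D=1+\epsilon$.

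Consider the subspace of $\cH$ on which the moments of order less than $l$ vanish. There the forms $G_{Dz}$, $z\in\Z^d\setminus\{0\}$, are compact, since they have smooth kernels. Their norms are summable by \eqref{offdiag}. The form $G_0(f,f)-\norm f_\cH^2$ is compact as well, because the two Fourier weights are asymptotically equal and $\hat f$ vanishes to order $l$ at the origin. The same is true of $\norm{K_1f}^2-\norm f_\cH^2$ by assumption.

Finitely many compact forms can be made arbitrarily small on a closed subspace of finite codimension. Hence there is such a subspace $\cH_0\subset\cH$, with vanishing moments of order less than $l$, on which \eqref{frame} holds for the norm $(1+\epsilon)\norm{K_1\cdot}$.

\emph{Step 3: reduction to translates of $\cH_0$.} Let $\cB'$ consist of all $u\in L^2(\Omega)$ with $J(u)\le(1+\epsilon)L$, and with $|u|\le M_1+1$ if $kp<d$. For $c\in C_c^\infty(\Omega)$ let $\cR_c$ be the minimax risk over $\cB'\cap(c+\cH_0)$ for the operator $K_1$, with $\cR_c=0$ if this set is empty. We claim that
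\begin{equation}\label{slice}
\cR_1(\sigma)^{1/q}\le\sup_c\cR_c\bigl((1+\epsilon)^2\sigma\bigr)^{1/q}+O(\sigma).
\end{equation}

Take the projection with kernel $\cH_0$ that is orthogonal for $\norm{K_1\cdot}$, and perturb its range into the dense subspace $C_c^\infty(\Omega)$. This gives a projection $\Pi$ of finite rank with kernel $\cH_0$ and $\norm{K_1(I-\Pi)u}\le(1+\epsilon)\norm{K_1u}$. By adding and subtracting multiples of an independent white noise, split the data into independent observations at the levels $(1+\epsilon)\sigma$ and $C_\epsilon\sigma$.

The second observation yields an estimate of $\Pi u^\dagger$ with Gaussian error of order $\sigma$. Round it to a point $\hat c$ of a lattice of mesh $\sigma$ in the range of $\Pi$. By (F3), the first observation yields an observation of $K_1u'$ at level $(1+\epsilon)^2\sigma$, where
\[
u'=\hat c+(I-\Pi)u^\dagger\in\hat c+\cH_0 .
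\]
We have $u'\in\cB'$ except on an event of probability exponentially small in $\sigma^{-2}$, and $\E\|u'-u^\dagger\|_q^q=O(\sigma^q)$. Now apply a nearly minimax estimator for $\cB'\cap(\hat c+\cH_0)$. It may be taken bounded in $L^q$, since values of norm greater than $2\sup_{u\in\cB'}\norm u_q$ can be replaced by zero. This proves \eqref{slice}.

\emph{Step 4: tiling.} Fix $\sigma_1>0$ and $c$ such that $\cB'\cap(c+\cH_0)$ is nonempty. This set is totally bounded in $L^q$ and in $\cH$, and the risk functions of estimators bounded as above are uniformly equicontinuous on it. By the minimax theorem for a finite net, it carries a finitely supported prior whose Bayes risk at level $\sigma_1$ is at least $(1-\epsilon)\cR_c(\sigma_1)$. Let $u_z$ be independent draws from this prior.

For small $\sigma$ define $r$ by $\sigma=(1+\epsilon)^2r^{s+k}\sigma_1$. Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, equal to one on an open cube of volume greater than $1-\epsilon$. Select $n=\lfloor(1-\epsilon)(Dr)^{-d}\rfloor$ cells $r(\overline\Omega+Dz)$ in this cube, and put
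\[
u^\dagger=(M_1+1)r^k\chi+\sum_zr^ku_z(\cdot/r-Dz).
\]
Then $J(u^\dagger)\le o(1)+nr^d(1+\epsilon)L\le L$, and $0\le u^\dagger\le M$ if $kp<d$. So $u^\dagger\in\cB$ for small $\sigma$.

Apply Lemma \ref{pack} with $f_z=r^{s+k}(u_z-c)$ and the norm from Step 2. It shows that $Y$ can be simulated from independent observations of the $K_1u_z$ at level $\sigma_1$. The loss is additive over the cells, and so
\[
\cR(\sigma)\ge nr^{kq+d}(1-\epsilon)\cR_c(\sigma_1).
\]
Hence, with $C$ depending only on $d$ and $e$,
\begin{equation}\label{super}
\liminf_{\sigma\to0}\sigma^{-e}\cR(\sigma)\ge(1-C\epsilon)\,\sigma_1^{-e}\cR_c(\sigma_1)\qquad\text{for all }c\text{ and }\sigma_1 .
\end{equation}

\emph{Conclusion.} For $c=0$ the right-hand side of \eqref{super} is positive. Combine \eqref{super} with \eqref{slice}, use $e<q$, and let $\epsilon\to0$. This gives
\[
\liminf_{\sigma\to0}\sigma^{-e}\cR(\sigma)\ge\limsup_{\sigma\to0}\sigma^{-e}\cR_1(\sigma).
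\]
The choice $(K_1,M_1)=(K,M)$ shows that the limit exists, and exchanging the two pairs shows that it depends on neither. It is finite by Step 1. Dividing signal and data by $L^{1/p}$ shows that it is proportional to $L^{(q-e)/p}=L^{q/q_*}$.
\end{proof}

\end{document}
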